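\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\setlist{leftmargin=*}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Exotic smooth structures on tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of an aperiodic repetitive tiling of finite local complexity is a compact space foliated by flat copies of $\R^d$. We consider two problems about the smooth structure along its leaves.
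\begin{enumerate}
\item Are homeomorphic tiling spaces diffeomorphic?
\item How many diffeomorphism types can one homeomorphism type contain?
\end{enumerate}
The answer to (1) is yes for $d=1$, by work of Parry and Sullivan, and for uniquely ergodic spaces, by work of Julien and Sadun. We show that in general it is no. For every $d\geq 7$ we construct infinitely many $d$-dimensional tiling spaces that are all homeomorphic, by maps that are bi-Lipschitz along the leaves, and no two of which are diffeomorphic.

The main tool is a minimal subshift that records, at every scale, the cone over an exotic diffeomorphism of the $6$-sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main results}

A tiling of $\R^d$ determines a compact space, which consists of all tilings that look locally like it. In this paper a \textbf{tiling space} is always the space of an aperiodic repetitive tiling with finite local complexity under translations. (Definitions are in Section \ref{sec:review}.) The space of Penrose tilings is an example, and so is the suspension of any free minimal $\Z^d$-subshift. Translation gives a free minimal action of $\R^d$, which we write as $z+t$. A tiling space is locally the product of a ball and a Cantor set, and its path components are the orbits. Therefore every continuous map $\Phi:Z\to Z'$ between $d$-dimensional tiling spaces satisfies
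\begin{equation}\label{eq:cocycle}
\Phi(z+t)=\Phi(z)+\alpha(z,t)\qquad(z\in Z,\ t\in\R^d)
\end{equation}
for a unique $\alpha(z,t)\in\R^d$. In particular a homeomorphism of tiling spaces is the same thing as a topological orbit equivalence of the two actions.

\begin{definition}\label{def:diffeo}
A continuous map $\Phi:Z\to Z'$ is \textbf{regular} if $\alpha(z,t)$ is $C^1$ in $t$, and the matrix $\partial_t\alpha(z,0)$ is invertible and depends continuously on $z$. A \textbf{diffeomorphism} is a regular homeomorphism. Similarly, a continuous map $\theta:Z\to\T^d=\R^d/\Z^d$ is regular if $\theta(z+t)$ is $C^1$ in $t$, and its derivative at $t=0$ is invertible and depends continuously on $z$.
\end{definition}

This is the usual notion of a leafwise $C^1$ diffeomorphism of foliated spaces.

\subsection*{The first problem}
\textit{If two tiling spaces are homeomorphic, must they be diffeomorphic?}

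Tiling spaces are aperiodic relatives of flat tori. By Bieberbach's theorem, homeomorphic closed flat manifolds are affinely diffeomorphic. In negative curvature, on the other hand, Farrell and Jones \cite{FJ} found closed manifolds that are homeomorphic and not diffeomorphic.

The known results for tiling spaces resemble Bieberbach's theorem. Parry and Sullivan \cite{PS} proved that homeomorphic one-dimensional tiling spaces differ only by a recoding and a change of the lengths of the tiles. Julien and Sadun \cite{JS} extended this to all dimensions when the spaces are uniquely ergodic. In both cases the spaces are diffeomorphic; we recall the reason in Subsection \ref{subsec:ideas}. These results leave the problem open for $d\geq2$ when there are several invariant measures. Our first theorem gives a negative answer.

\begin{theorem}[Cf.~{\cite[Theorem 1.1]{JS}}]\label{thm:two}
For every $d\geq7$ there exist two $d$-dimensional tiling spaces that are homeomorphic but not diffeomorphic.
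\end{theorem}

The theorem excludes diffeomorphisms in all homotopy classes. So it says more than that some particular homeomorphism cannot be smoothed.

Exotic structures on other foliated spaces have been studied before. Farrell and Wu \cite{FW} constructed Riemannian foliations whose leaves are exotic tori. Verjovsky \cite{V} raised the questions of existence and uniqueness of smoothings for spaces with Cantor transversals, and proposed examples obtained from towers of coverings of exotic manifolds. Four-dimensional examples of that type, conditional on proposed exotic four-spheres, appear in \cite{Cond}; they are distinguished by their leaves. In Theorem \ref{thm:two} every leaf of both spaces is the standard Euclidean space, and both smooth structures come from actions of $\R^d$.

\subsection*{The second problem}
\textit{How many tiling spaces, up to diffeomorphism, can be homeomorphic to a given one?}

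A closed manifold of dimension at least five has only finitely many smooth structures \cite[Essay IV]{KS}. This finiteness fails for tiling spaces.

\begin{theorem}\label{thm:infinite}
For every $d\geq7$ there exist $d$-dimensional tiling spaces $Z_1,Z_2,\dots$ and a constant $L'$ with the following properties for all $i\neq j$.
\begin{enumerate}
\item There is a homeomorphism $Z_j\to Z_i$ that is $L'$-bi-Lipschitz on every orbit.
\item There is no regular map $Z_j\to Z_i$. In particular $Z_j$ and $Z_i$ are not diffeomorphic.
\end{enumerate}
\end{theorem}

In dynamical terms, one free minimal $\R^d$-action has infinitely many bi-Lipschitz time changes, no two of which are $C^1$ orbit equivalent.

Every tiling space fibers over the torus, by Sadun and Williams \cite{SW}. We distinguish the spaces $Z_j$ by an arithmetic property of their smooth fibrations.

\begin{definition}\label{def:divisible}
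Let $p$ be a prime. A continuous map $\theta$ from a compact space to a torus is \textbf{$p$-divisible} if for every $\nu\geq1$ there is a continuous map $\theta_\nu$ with $p^\nu\theta_\nu=\theta$. A $d$-dimensional tiling space is \textbf{smoothly $p$-divisible} if it has a regular $p$-divisible map to $\T^d$.
\end{definition}

\begin{theorem}\label{thm:divisible}
For every $d\geq7$ there exist distinct primes $p_1,p_2,\dots$ and $d$-dimensional tiling spaces $Z_1,Z_2,\dots$ satisfying Theorem \ref{thm:infinite} \textup{(1)}, such that $Z_j$ is smoothly $p$-divisible if and only if $p=p_j$.
\end{theorem}

If $\Phi:Z_j\to Z_i$ is regular and $\theta:Z_i\to\T^d$ is regular and $p_i$-divisible, then $\theta\circ\Phi$ is regular and $p_i$-divisible. So Theorem \ref{thm:divisible} implies Theorems \ref{thm:two} and \ref{thm:infinite}.

\subsection{Main ideas}\label{subsec:ideas}

We first recall why unique ergodicity rules out our examples. Let $\Phi:Z\to Z'$ be a homeomorphism, with $Z$ uniquely ergodic. The cocycle in (\ref{eq:cocycle}) satisfies $\alpha(z,t)=At+o(|t|)$ uniformly in $z$, and the matrix $A$ is invertible \cite[Theorem 1.4]{JS}. Take a very wide bump function $\zeta$ of integral one and set
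\[ \Phi'(z)=\Phi(z)+\int\zeta(t)\alpha(z,t)\,dt. \]
The derivative of $\Phi'$ along the orbits is uniformly close to $A$. Hence $\Phi'$ maps the orbit of $z$ diffeomorphically onto the orbit of $\Phi(z)$, and $\Phi'$ is a diffeomorphism.

Averaging thus removes any singularity that is invisible from far away. We use one that looks the same at all scales: the cone $c(x)=|x|\varphi(x/|x|)$ over one of Milnor's diffeomorphisms $\varphi$ of $S^6$. The proof has three steps.
\begin{enumerate}
\item Encode bi-Lipschitz maps of $\R^7$, containing arbitrarily large pieces of $c$, in a minimal subshift. Each encoded map defines a time change of the suspension.
\item Show that a $p$-divisible map to the torus is close to linear in the original coordinates.
\item Show that if such a map is regular for the time change, then $\varphi$ is not exotic.
\end{enumerate}

Minimality forces small copies of the cone to appear everywhere, even inside the large copies. In step (1) the Lipschitz constants must not accumulate during this nesting. We arrange this by turning the derivative slowly back to the identity before inserting each block. The general scheme, a Toeplitz skeleton whose blocks contain large prescribed families of patterns, is familiar from the minimal systems of positive mean dimension of Lindenstrauss and Weiss \cite{LW} and the repetitive non-rectifiable Delone sets of Cortez and Navas \cite{CN}.

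For step (2) we use \textbf{one prime for each time change}. The subshift records the $j$-th map modulo all powers of $p_j$. A function that is divisible by a different prime can then feel that map only up to a bounded error. This is related to the classical way of distinguishing solenoids by divisibility in the first cohomology \cite{McC}. It is what allows us to treat all homotopy classes at once.

For step (3) we \textbf{test local rules on immersions}. A map on a tiling space can be approximated by one given by a local rule, and a local rule can be applied to any configuration whose small patches are legal. Away from its vertex the cone can be deformed to the identity through immersions, although not through embeddings. The rule cannot tell an immersion from an embedding. Applied to this deformation, it produces a chain of maps close to the identity, and such maps are automatically embeddings. This leads to the contradiction.

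\subsection{Open problems}

\begin{itemize}
\item \textit{What is the smallest $d$ for which Theorem \ref{thm:two} holds?} We prove nothing for $d\leq6$. Our isolated singularities need an exotic sphere, so in dimensions five and six one would have to use singular sets of codimension three.
\item \textit{Can the spaces in Theorem \ref{thm:two} have only finitely many ergodic measures?} They must have at least two. We make no attempt to control this number.
\item \textit{Which leafwise smooth structures on a given tiling space come from actions of $\R^d$?}
\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:review} fixes the terminology for tiling spaces and local rules. Section \ref{sec:cones} prepares the maps of $\R^7$ that we encode. Section \ref{sec:construction} carries out step (1) and defines the spaces $Z_j$. Section \ref{sec:linear} is step (2). Section \ref{sec:proof} is step (3) and finishes the proof of Theorem \ref{thm:divisible}.

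\section{Review of tiling spaces}\label{sec:review}

General references are \cite{S} and \cite{JS}. We write $B(x,r)$ for the open Euclidean ball and $e_1,e_2,\dots$ for the standard basis. The \textbf{oscillation} of a function is the diameter of its image.

We describe a tiling by a Delone set in $\R^d$ whose points carry labels from a finite set; the labelled Voronoi cells give a tiling by convex polytopes. The set has \textbf{finite local complexity} if it has only finitely many patches of each radius up to translation. Its hull is the closure of its translates, where two sets are close if they agree on a large ball after a small translation. The hull is a \textbf{tiling space} if the action of $\R^d$ on it is minimal and free. A product of tiling spaces, with the product action, is a tiling space.

Let $\Omega\subset\mathcal A^{\Z^d}$ be a free minimal subshift on a finite alphabet $\mathcal A$. Its \textbf{suspension} $X$ is the quotient of $\Omega\times\R^d$ by the relations $(\omega,x+u)\sim(\omega(\cdot+u),x)$, $u\in\Z^d$. This is a tiling space, and it is connected. A continuous map $\theta$ from $X$ to a torus has \textbf{range $r$} if $\theta(\omega,x)$ depends only on $x$ and the restriction of $\omega$ to $B(x,r)$. Maps of finite range are the pattern-equivariant functions of Kellendonk \cite{K}.

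A configuration $\omega\in\mathcal A^{\Z^d}$ is \textbf{$r$-legal} if on every ball of radius $r$ it agrees with some point of $\Omega$. Suppose that $\theta$ has range $r$ and that $\omega$ is $(r+1)$-legal. Then the rule for $\theta$ defines a continuous map $\theta_\omega$ on $\R^d$, even if $\omega\notin\Omega$. On each unit ball, $\theta_\omega$ coincides with the restriction of $\theta$ to a piece of an orbit. As $\theta$ is uniformly continuous, every continuous lift $\Theta_\omega$ of $\theta_\omega$ to the universal cover of the torus satisfies
\begin{equation}\label{eq:coarse}
|\Theta_\omega(x)-\Theta_\omega(x')|\leq C(1+|x-x'|),
\end{equation}
where $C$ depends only on $\theta$.

\begin{lemma}\label{lem:range}
Let $\theta$ be a continuous map from $X$ to a torus.
\begin{enumerate}
\item $\theta$ is a uniform limit of maps of finite range.
\item If $\theta$ is $p$-divisible, then so is every map homotopic to $\theta$.
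\item If $\theta$ has finite range, $\theta_\nu$ is continuous and $p^\nu\theta_\nu=\theta$, then $\theta_\nu$ has finite range.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex functions of finite range are dense in $C(X)$ by the Stone--Weierstrass theorem. Approximate each circle-valued coordinate and divide by the modulus.

(2) Multiplication by $p^\nu$ is a covering map of the torus, so homotopies lift.

(3) If $\omega,\omega'\in\Omega$ agree on a large enough ball around $x$, then the element $\theta_\nu(\omega,x)-\theta_\nu(\omega',x)$ is close to zero and is killed by $p^\nu$. So it is zero.
\end{proof}

We will use the following standard fact several times. A local homeomorphism $\R^d\to\R^d$ that is locally $L$-bi-Lipschitz has the path lifting property, so it is an $L$-bi-Lipschitz homeomorphism.

\section{Cones and slowly varying maps}\label{sec:cones}

By Milnor \cite{M} there is an orientation-preserving diffeomorphism $\varphi$ of $S^6$ such that $D^7\cup_\varphi D^7$ is not diffeomorphic to $S^7$. After an isotopy we can assume that $\varphi$ is the identity on a non-empty open set. Let $x\mapsto\bar x$ be a linear reflection of $\R^7$. We define homeomorphisms of $\R^7$ fixing the origin by
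\[ c(x)=c_+(x)=|x|\,\varphi(x/|x|),\qquad c_-(x)=\overline{c(\bar x)}. \]
They are local diffeomorphisms away from the origin. They are homogeneous of degree one and not linear, so they are not differentiable at the origin.

\begin{lemma}\label{lem:dipole}
There is a homeomorphism $\xi$ of $\R^7$ that is the identity outside a compact set, equals $c_+$ near $0$, equals $e_1+c_-(\cdot-e_1)$ near $e_1$, and is a local diffeomorphism at all other points.
\end{lemma}

\begin{proof}
Extend $c$ to $S^7=\R^7\cup\{\infty\}$, and take $x_*\neq0$ in the interior of its fixed set. By the disc theorem there is a diffeomorphism $\mu$ of $S^7$ with $\mu(x)=x$ near $0$, with $\mu(x)=e_1+\bar x/|x|^2$ near $\infty$, and with $\mu(x_*)=\infty$. Set $\xi=\mu c\mu^{-1}$.
\end{proof}

\begin{lemma}\label{lem:chain}
There are orientation-preserving smooth immersions $g_0,\dots,g_J:\R^7\setminus\{0\}\to\R^7$ such that $g_0=c$, $g_J=\id$, and any two consecutive ones agree on $\{|x|\leq5\}$ or on $\{|x|\geq7\}$.
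\end{lemma}

\begin{proof}
Two immersions of an open subset of $\R^7$ into $\R^7$ are regularly homotopic if their derivatives are homotopic as maps to $GL_7(\R)$ (Phillips \cite[Theorem A]{P}). Since $S^7$ is parallelizable, $SO(8)$ is diffeomorphic to $SO(7)\times S^7$. Hence $\pi_6(SO(7))=\pi_6(SO(8))$, and this stable group is zero. So there is a $C^1$-continuous path of smooth immersions $c_t$ of $\R^7\setminus\{0\}$ from $c$ to $\id$.

Take a smooth function $\beta$ that is $0$ on $\{|x|\leq5\}$ and $1$ on $\{|x|\geq7\}$. If $|t-t'|$ is small, then $(1-\beta)c_t+\beta c_{t'}$ is an immersion. Subdivide the path finely and insert these maps between consecutive $c_t$.
\end{proof}

We now fix some constants. Take $L\geq1$ so that the set
\[ K=\{A\in GL_7(\R)\mid \det A>0,\ \|A\|\leq L,\ \|A^{-1}\|\leq L\} \]
contains the derivatives of $c_\pm$ and $\xi$ at all smooth points, and those of $g_0,\dots,g_J$ on $\{1\leq|x|\leq11\}$. For $n\geq0$ define $K_n$ in the same way with $L+2^{-n}$ in place of $L$. These sets are compact, $K\subset K_{n+1}$, and $K_{n+1}$ lies in the interior of $K_n$. Take $C_0>0$ with
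\[ \|D^2c_\pm(x)\|\leq C_0/|x|,\qquad \|D^2\xi(x)\|\leq C_0/\dist(x,\{0,e_1\}). \]
Let $\eta>0$ be a rational number, small in terms of $L$ as required in Lemma \ref{lem:rounding} below, and set $Q=\max(5,C_0/\eta)$. Finally fix a smooth function $\chi:\R\to[0,1]$ that is $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$.

\begin{lemma}\label{lem:cutoff}
Let $\ell\geq1$, and let $f$ be a smooth map to $\R^7$ with $\|D^2f\|\leq\varepsilon$ on $B(x,4\ell)\subset\R^7$. Set $A=Df(x)$. Then $f=A+v$ on $B(x,\ell)$ for a smooth map $v:\R^7\to\R^7$ with $\|Dv\|,\|D^2v\|\leq C\varepsilon\ell$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Multiply the remainder in the first order Taylor expansion at $x$ by $\chi(|\cdot-x|/\ell)$.
\end{proof}

The next lemma joins two nearly affine maps while increasing the Lipschitz constants only slightly.

\begin{lemma}\label{lem:interpolation}
Let $n\geq1$, $r\geq1$ and $\varepsilon>0$. There are $R>2r$ and $\varepsilon'>0$ with the following property. Suppose $f_0,f_1:B(0,R)\to\R^7$ are smooth and satisfy
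\[ Df_i(0)\in K_n,\qquad \|D^2f_i\|\leq\varepsilon',\qquad |f_0(0)-f_1(0)|\leq r. \]
Then there is a smooth map $g=[f_0,f_1]$ on $B(0,R)$ that equals $f_0$ on $B(0,r)$, equals $f_1$ outside $B(0,R/2)$, and satisfies $Dg\in K_{n-1}$ and $\|D^2g\|\leq\varepsilon$. Moreover $[f_0+t,f_1+t]=[f_0,f_1]+t$ for $t\in\R^7$.
\end{lemma}

\begin{proof}
For every matrix in $K_n$ fix a polar decomposition $\exp(S)\exp(S')$, with $S$ skew-symmetric, $\|S\|\leq\pi$, and $S'$ symmetric, $\|S'\|\leq\log(L+2^{-n})$. Interpolating $S$ and $S'$ linearly, we get a path $A(\tau)$, $0\leq\tau\leq1$, in $K_n$ from $Df_0(0)$ to $Df_1(0)$. Its first two derivatives are bounded in terms of $L$.

For $T\geq1$ set $R=2re^T$ and $\tau(x)=1-\chi(2+T^{-1}\log(|x|/r))$. Then $\tau=0$ on $B(0,r)$, $\tau=1$ outside $B(0,R/2)$, and
\[ \|D\tau(x)\|\leq C/(T|x|),\qquad\|D^2\tau(x)\|\leq C/(T|x|^2). \]
Put $u_i(x)=f_i(x)-Df_i(0)x$ and
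\[ g(x)=A(\tau(x))x+(1-\tau(x))u_0(x)+\tau(x)u_1(x). \]
If $\varepsilon'R^2\leq1$, then $|u_0-u_1|\leq2r$. Also $\|Du_i\|\leq\varepsilon'R$. Therefore
\[ \|Dg-A(\tau)\|+\|D^2g\|\leq C'(1/T+\varepsilon'R), \]
where $C'$ depends only on $L$. Choose $T$ large and then $\varepsilon'$ small.
\end{proof}

The same paths show that $K$ is connected.

\begin{definition}\label{def:class}
Let $n\geq0$ and $P\geq1$ be integers. We denote by $\F(n,P)$ the set of continuous maps $f:\R^7\to\R^7$ whose set $S$ of non-smooth points is contained in $P\Z^7$ and which satisfy the following.
\begin{itemize}
\item Each $s\in S$ has a sign such that $f(x)=f(s)+c_\pm(x-s)$ on $B(s,6QP)$.
\item For $x\notin S$ we have $Df(x)\in K_n$ and $\|D^2f(x)\|\leq C_0/\min(QP,\dist(x,S))$.
\end{itemize}
The \textbf{type} of a point of $P\Z^7$ is its sign if it lies in $S$, and $0$ otherwise. (If both signs are possible, we take $+$.)
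\end{definition}

These maps are $(L+1)$-Lipschitz, and distinct points of $S$ are at least $6QP$ apart. The identity and $c$ belong to every $\F(n,P)$.

Next we replace such a map by one that is described by integers. Fix a smooth function $\psi$ supported in $B(0,5)$ with $\sum_{u\in\Z^7}\psi(x-u)=1$ and $\sum_{u\in\Z^7}u\,\psi(x-u)=x$. For example, convolve a product of tent functions with an even bump function. For $f\in\F(n,P)$ set
\begin{equation}\label{eq:rounding}
\begin{split}
z(a)&=\lfloor f(a)/(\eta P)\rfloor\in\Z^7\qquad(a\in P\Z^7),\\
\tilde f(x)&=\eta P\sum_{a\in P\Z^7}z(a)\,\psi((x-a)/P),\\
\hat f(x)&=\tilde f(x)+\sum_{s\in S}\chi\Bigl(\frac{|x-s|}{QP}\Bigr)\bigl(\eta Pz(s)+c_\pm(x-s)-\tilde f(x)\bigr).
\end{split}
\end{equation}
The integer part is taken in each coordinate. We call $\hat f$ the \textbf{rounding} of $f$ at scale $P$.

\begin{lemma}\label{lem:rounding}
If $\eta$ is small enough in terms of $L$, then $\hat f$ is an $(L+2)$-bi-Lipschitz homeomorphism of $\R^7$ and $|\hat f-f|\leq P$.
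\end{lemma}

\begin{proof}
By scaling we can assume $P=1$. If $\dist(x,S)\geq2Q$, then $\|D^2f\|\leq C_0/Q\leq\eta$ on $B(x,5)$. Since $\psi$ reproduces affine maps, Taylor's formula gives
\[ |\tilde f(x)-f(x)|+\|D\tilde f(x)-Df(x)\|\leq C\eta \]
with an absolute constant $C$. On $B(s,3Q)$ the map $\eta z(s)+c_\pm(x-s)$ differs from $f$ by a constant of norm at most $\sqrt7\eta$. So the same estimate, with a larger absolute constant, holds for $\hat f$ at all points outside $S$. On $B(s,2Q)$ the map $\hat f$ is a translate of $c_\pm$. Hence for small $\eta$ it is a local homeomorphism and is locally $(L+2)$-bi-Lipschitz.
\end{proof}

\section{Construction of the tiling spaces}\label{sec:construction}

Fix primes $p_1<p_2<\cdots$ larger than $2(L+1)/\eta+2$. A \textbf{record of level $n$} is an element of
\[ \mathcal R_n=\{0,+,-\}\times\prod_{j=1}^n(\Z/p_j^n\Z)^7. \]
We number these records by the integers $2,\dots,|\mathcal R_n|+1$. Our alphabet $\mathcal A$ consists of a blank, a star and a circle.

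\subsection{Encoding}

Set $P_0=1$. We will choose integers $P_n$ inductively so that
\begin{equation}\label{eq:growth}
P_n\in2P_{n-1}\Z,\qquad P_n\geq16QP_{n-1},\qquad P_n>(|\mathcal R_n|+1)P_{n-1}.
\end{equation}
We use the notation
\[ \F_n=\F(n,P_n),\qquad\Lambda_{n,j}=\eta P_jp_j^n\Z^7. \]
Then $\F_{n+1}\subset\F_n$ and $\Lambda_{n+1,j}\subset\Lambda_{n,j}$. For $n\geq2$ we will also choose a radius $R_n\leq P_n/8$. The \textbf{islands of level $n$} are the balls of radius $R_n$ around the centers of the cubes of the grid $P_n\Z^7$. They are at distance at least $3P_n/8$ from the faces of these cubes.

The main part of the induction is an operation
\[ I_n:\F_n^n\to\F_{n-1}^{n-1}. \]
It forgets the last component of $F=(f_1,\dots,f_n)$ and changes the other components inside the islands of level $n$. The change in an island depends only on the restriction of $F$ to that island. The operation commutes with translations of the domain by $P_n\Z^7$ and with the addition of a vector in $\Lambda_{n,j}$ to $f_j$. For $n=1$ there is nothing to define, and $P_1$ is any integer satisfying (\ref{eq:growth}).

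Given $I_1,\dots,I_n$, we encode $F\in\F_n^n$ by a configuration $\omega_n(F)\in\mathcal A^{\Z^7}$. Start with $\omega_{n-1}(I_nF)$, where $\omega_0$ is entirely blank. For each $a\in P_n\Z^7$ let $w(a)$ be the number of the record
\[ \Bigl(\text{type of $a$ for $f_n$},\ \bigl(\lfloor f_j(a)/(\eta P_j)\rfloor\bmod p_j^n\bigr)_{j\leq n}\Bigr). \]
Write a star at $a+P_{n-1}e_1$ and a circle at $a+w(a)P_{n-1}e_1$. These symbols of level $n$ lie in $P_{n-1}\Z^7\setminus P_n\Z^7$, so different levels use different sites.

For $j\leq n$, the last component of $I_{j+1}\cdots I_nF$ belongs to $\F_j$. We denote its rounding at scale $P_j$ by $h_j^F$. The following properties are direct consequences of the definitions and (\ref{eq:growth}).
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} The map $\omega_n$ commutes with translations by $P_n\Z^7$, and $\omega_n(F)$ does not change when a vector in $\Lambda_{n,j}$ is added to $f_j$.
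\item\label{E2} The symbol $\omega_n(F)(x)$ depends only on the restriction of $F$ to $B(x,2P_n)$. The point $h_j^F(x)$ depends only on the restriction of $F$ to $B(x,4QP_n)$. Moreover $|h_j^F-f_j|\leq(L+2)P_n$.
\item\label{E3} Let $N>n$ and $F\in\F_N^N$, and let $F'$ consist of the first $n$ components of $F$. Then $\omega_N(F)$ and $\omega_n(F')$ agree at every site that is within $2P_n$ of a coordinate hyperplane and is not a non-zero point of $P_n\Z^7$.
\end{enumerate}
For the last estimate in \ref{E2}, note that all maps involved are $(L+1)$-Lipschitz, so $I_k$ changes a component by at most $2(L+1)R_k$.

For $j\leq n$ and $f\in\F_n$ we write
\[ \omega_{n,j}(f)=\omega_n(\id,\dots,\id,f,\id,\dots,\id), \]
with $f$ in the $j$-th place. A map $f:\R^7\to\R^7$ is called \textbf{$n$-admissible} if either $f=c$, or $f$ is smooth with $Df\in K_{n+1}$ and $\|D^2f\|\leq\varepsilon_n$. The number $\varepsilon_n$ comes from the next lemma.

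\begin{lemma}\label{lem:block}
Suppose $I_1,\dots,I_n$ have been defined. There are $0<\varepsilon_n\leq C_0/(QP_n)$, a radius $r$, and a tuple $b=(b_1,\dots,b_n)\in\F_n^n$ of maps equal to the identity outside $B(0,r)$, with the following property. For every $j\leq n$ and every $n$-admissible $f$, each pattern of $\omega_{n,j}(f)$ on a ball of radius $P_n$ occurs in $\omega_n(b)$ inside $B(0,r)$.
\end{lemma}

\begin{proof}
Take $r_0\geq6P_n$ larger than the diameters of the fundamental cubes of all $\Lambda_{n,j}$, $j\leq n$. Apply Lemma \ref{lem:interpolation} to $(n+1,r_0,C_0/(QP_n))$, and set $\varepsilon_n=\min(\varepsilon',C_0/(QP_n))$.

Consider a smooth admissible $f$ and a ball $B(x,P_n)$. By \ref{E1} we can assume $|x|\leq3P_n$ and $|f(0)|\leq r_0$. There are only finitely many possibilities for $j$ and the restriction of $\omega_{n,j}(f)$ to $B(0,4P_n)$. Choose one $f$ for each possibility and replace it by $[f,\id]$, extended by the identity. This is a map in $\F_n$, and by \ref{E2} it gives the same pattern on $B(0,4P_n)$.

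Now consider $f=c$. If $|x|$ is large, then $c$ agrees on $B(x,3P_n)$ with a smooth admissible map, by Lemma \ref{lem:cutoff}. For the remaining $x$ it agrees on $B(x,3P_n)$ with $\rho\,\xi(\cdot/\rho)$, where $\rho$ is one large multiple of $P_n$. This map also belongs to $\F_n$.

So all the required patterns come from finitely many tuples in $\F_n^n$, each equal to the identity outside a ball. Since $\eta$ is rational,
\begin{equation}\label{eq:gamma}
\Gamma_n=P_n\Z^7\cap\Lambda_{n,1}\cap\dots\cap\Lambda_{n,n}
\end{equation}
has finite index in $\Z^7$. Conjugate the tuples by translations in $\Gamma_n$ so that their balls are far apart. Let $b$ equal the conjugated tuples on these balls and the identity elsewhere. By \ref{E1} and \ref{E2} it has the required property for large $r$.
\end{proof}

We now define $P_{n+1}$ and $I_{n+1}$. Take $r_{n+1}\geq r+6QP_n$ larger than the diameters of the fundamental cubes of all $\Lambda_{n+1,j}$, $j\leq n$. Lemma \ref{lem:interpolation}, applied to $(n+1,r_{n+1},C_0/(QP_n))$, gives $R_{n+1}$ and a new $\varepsilon'$. Choose
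\[ P_{n+1}\geq\max(8R_{n+1},4C_0/\varepsilon') \]
satisfying (\ref{eq:growth}).

Let $F\in\F_{n+1}^{n+1}$ and $j\leq n$, and let $a$ be the center of an island of level $n+1$. On this island $f_j$ is smooth and $\|D^2f_j\|\leq4C_0/P_{n+1}\leq\varepsilon'$. Let $t\in\Lambda_{n+1,j}$ be obtained from $f_j(a)$ by rounding each coordinate down. At the point $a+x$ of the island we replace $f_j$ by
\begin{equation}\label{eq:island}
\begin{cases}
b_j(x)+t&(|x|<r_{n+1}),\\
[\id+t,\,f_j(a+\cdot)](x)&(r_{n+1}\leq|x|<R_{n+1}).
\end{cases}
\end{equation}
The new map belongs to $\F_n$. Indeed, the required bounds on the derivatives hold on each piece, and the new singular points lie in $P_n\Z^7$ because $a$ does. The balls of radius $6QP_n$ around the new singular points lie in $B(a,r_{n+1})$, and those around the old ones meet no island. Formula (\ref{eq:island}) has the locality and equivariance required of $I_{n+1}$. This completes the induction.

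\subsection{Decoding}

\begin{lemma}\label{lem:decoding}
For all $j\geq1$ and $\nu\geq0$ there is a radius $r$ such that, for $n\geq\max(j,\nu)$ and $F\in\F_n^n$, the pattern of $\omega_n(F)$ on $B(x,r)$, as seen from $x$, determines
\begin{enumerate}
\item the class of $x$ modulo $P_j\Z^7$,
\item the map $t\mapsto h_j^F(x+t)-h_j^F(x)$ on $B(0,1)$,
\item the class of $h_j^F(x)$ modulo $\Lambda_{\nu,j}$.
\end{enumerate}
The rules that compute these data do not depend on $n$ or $F$.
\end{lemma}

\begin{proof}
Among the stars of level at least $k$, a star at $u$ has level exactly $k$ if and only if there is such a star at $u+P_ke_2$. Indeed, a star of higher level lies in $P_k\Z^7$ and its second coordinate is divisible by $P_{k+1}$. By induction on $k$ we can therefore recognize locally the stars of level $k$, the grid $P_k\Z^7$, and the records of level $k$. This proves (1).

Let $z:P_j\Z^7\to\Z^7$ be the function in (\ref{eq:rounding}) that defines $h_j^F$. The grid $P_k\Z^7$ meets no island of level at most $k$. So for $j\leq k\leq n$ the record of level $k$ at $a$ contains $z(a)$ modulo $p_j^k$. At adjacent points of $P_j\Z^7$ the coordinates of $z$ differ by at most $(L+1)/\eta+1<p_j/2$. Hence the records of level $j$ determine the differences of $z$. They also contain the types. By (\ref{eq:rounding}) they determine $h_j^F-\eta P_jz(a)$ near $x$, where $a\in P_j\Z^7$ is any point at bounded distance from $x$. This gives (2). Taking $a\in P_k\Z^7$ with $k=\max(j,\nu)$ gives (3).
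\end{proof}

\subsection{The subshift and its time changes}

By \ref{E3}, for $N>n$ the configurations $\omega_N(\id,\dots,\id)$ and $\omega_n(\id,\dots,\id)$ agree on $B(0,P_n)$. Let $\omega_*$ be their limit, and let $\Omega\subset\mathcal A^{\Z^7}$ be its orbit closure. The islands of level $N$ leave every bounded set as $N\to\infty$, so the corresponding maps $h_j^{(\id,\dots,\id)}$ also stabilize on bounded sets. Their limit $h_j$ is an $(L+2)$-bi-Lipschitz homeomorphism of $\R^7$. Lemma \ref{lem:decoding} holds for $\omega_*$ and $h_j$, with the same rules.

\begin{proposition}\label{prop:minimal}
The subshift $\Omega$ is minimal and free. If $j\leq n$ and $f$ is $n$-admissible, then $\omega_{n,j}(f)$ is $P_n$-legal.
\end{proposition}

\begin{proof}
Let $N>n$, and let $b$ and $r$ be as in Lemma \ref{lem:block}. The symbols of level at most $n$ in $\omega_N(\id,\dots,\id)$ form $\omega_n(I_{n+1}F)$ for some $F\in\F_{n+1}^{n+1}$. The symbols of higher level have second coordinate divisible by $P_{n+1}$, so they avoid the islands of level $n+1$. By (\ref{eq:island}), \ref{E1} and \ref{E2}, the pattern of $\omega_n(b)$ on $B(0,r)$ therefore appears at the center of every island of level $n+1$. The same is then true in $\omega_*$.

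Lemma \ref{lem:block} now gives the statement about legality. For $f=\id$ it shows that the pattern of $\omega_*$ on $B(0,P_n)$ occurs in every cube of the grid $P_{n+1}\Z^7$. So $\Omega$ is minimal. By Lemma \ref{lem:decoding} (1), a period of a point of $\Omega$ lies in every $P_j\Z^7$, and hence is zero.
\end{proof}

Let $X$ be the suspension of $\Omega$. For $\omega\in\Omega$ the rule in Lemma \ref{lem:decoding} (2) defines a map $h_j^\omega:\R^7\to\R^7$ up to an additive constant. On every ball it is a translate of $h_j$, so it is an $(L+2)$-bi-Lipschitz homeomorphism. We define $X_j$ to be the space $X$ with the new action
\[ (\omega,x)+t=\bigl(\omega,(h_j^\omega)^{-1}(h_j^\omega(x)+t)\bigr). \]
This action is continuous and free, and it has the same orbits as the original one.

The space $X_j$ is a tiling space. To see this, label the point $h_j^\omega(u)$, $u\in\Z^7$, by $\omega(u)$ and the vectors $h_j^\omega(u\pm e_l)-h_j^\omega(u)$, $1\leq l\leq7$. By Lemma \ref{lem:decoding} (2) we obtain a Delone set $\mathcal D_j(\omega)$ with finitely many labels and finite local complexity. The labels allow us to recover $\omega$ up to a shift. So $(\omega,x)\mapsto\mathcal D_j(\omega)-h_j^\omega(x)$ is a continuous equivariant injection of $X_j$, and its image is the hull of $\mathcal D_j(\omega_*)$.

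Let $d=7+m$ with $m\geq0$. Take a Toeplitz $\Z$-subshift $\Omega'$ that has the universal odometer as a factor \cite{D}. Its suspension $Y_1$ has continuous maps $\gamma_q:Y_1\to\T$, $q\geq1$, such that $\gamma_q(y+t)=\gamma_q(y)+t/q$ and $q\gamma_q=\gamma_1$. We set
\[ Y=Y_1^m,\qquad Z_j=X_j\times Y. \]
For $m=0$ the space $Y$ is a point.

\begin{proposition}\label{prop:easy}
The spaces $Z_j$ satisfy Theorem \ref{thm:infinite} \textup{(1)}, and $Z_j$ is smoothly $p_j$-divisible.
\end{proposition}

\begin{proof}
The identity of $X\times Y$ is a homeomorphism $Z_j\to Z_i$. On an orbit it is given by $(h_i^\omega\circ(h_j^\omega)^{-1})\times\id$, which is $(L+2)^2$-bi-Lipschitz.

By Lemma \ref{lem:decoding} (3), the map $h_j/(\eta P_jp_j^\nu)$ modulo $\Z^7$ extends to a continuous map $X\to\T^7$. Together with $\gamma_{p_j^\nu}$ on the factors of $Y$, it gives $\theta_\nu:Z_j\to\T^d$ with $p_j^\nu\theta_\nu=\theta_0$. Along the orbits of $Z_j$ the map $\theta_0$ has a constant invertible derivative.
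\end{proof}

\section{Divisible functions are almost linear}\label{sec:linear}

Throughout this section we fix $j$, a prime $p\neq p_j$, and a $p$-divisible map $\theta:X\to\T$ of range $r$. We also fix $n\geq j$ with $P_n\geq4(r+1)$. If $f$ is $n$-admissible, then Proposition \ref{prop:minimal} allows us to apply $\theta$ to $\omega_{n,j}(f)$. We denote the result by $\theta_f:\R^7\to\T$, and a lift by $\Theta_f:\R^7\to\R$.

\begin{proposition}\label{prop:linear}
There are $\delta>0$, $C>0$ and a linear form $\lambda$ on $\R^7$ with the following property. If $A\in K$ and $v:\R^7\to\R^7$ is smooth with $\|Dv\|,\|D^2v\|\leq\delta$, then $A+v$ is $n$-admissible and $\Theta_{A+v}-\lambda$ has oscillation at most $C$.
\end{proposition}

\begin{proof}
Take $\delta_0>0$ so small that $A+v$ is $n$-admissible for all $A\in K$ and all $v$ in the convex set
\[ \mathcal V=\{v\in C^\infty(\R^7,\R^7)\mid\sup\|Dv\|<\delta_0,\ \sup\|D^2v\|<\delta_0\}. \]
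Fix $A\in K$ for the moment, and set
\[ \Delta_v=\Theta_{A+v}-\Theta_A,\qquad\Lambda=\Lambda_{n,j},\qquad r_1=3P_n. \]
By \ref{E2}, $\theta_{A+v}(x)$ depends only on the restriction of $v$ to $B(x,r_1)$. By \ref{E1}, $\Delta_v(x)$ is an integer if $v$ is equal on that ball to a constant in $\Lambda$.

\begin{claim}\label{claim:ends}
If $v,v'\in\mathcal V$ agree on $B(x_0,2r_1)\cup B(x_1,2r_1)$, then
\[ \Delta_v(x_1)-\Delta_v(x_0)=\Delta_{v'}(x_1)-\Delta_{v'}(x_0). \]
\end{claim}

\begin{proof}
We can assume $x_0\neq x_1$. Let $\gamma$ be the segment from $x_0$ to $x_1$. Let $\gamma'$ be a path with the same ends that leaves $x_0$ in the opposite direction, goes around far from $\gamma$, and reaches $x_1$ from the opposite direction. The closed $r_1$-neighborhoods $U$ and $U'$ of these paths meet only within distance $r_1$ of $\{x_0,x_1\}$. So there is a smooth compactly supported function $\beta$ which, outside $B(x_0,2r_1)\cup B(x_1,2r_1)$, is $1$ on $U$ and $0$ on $U'$.

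Set $v_t=v+t(v'-v)$ for $0\leq t\leq1$. If $t'$ is close to $t$, then $w=v_t+\beta(v_{t'}-v_t)$ belongs to $\mathcal V$. It equals $v_{t'}$ on $U$ and $v_t$ on $U'$. The increment of $\Delta_w$ from $x_0$ to $x_1$ can be computed along either path. So it equals both the increment of $\Delta_{v_{t'}}$ and that of $\Delta_{v_t}$. Hence the increment of $\Delta_{v_t}$ is locally constant in $t$.
\end{proof}

A \textbf{step} in the direction $e_l$ is a map $v\in\mathcal V$ that depends only on the $l$-th coordinate and equals constants $u_-,u_+\in\Lambda$ when this coordinate is very negative or very positive. On each of the two far half-spaces $\Delta_v$ is continuous and integer-valued, hence constant. We call the difference of the two values the \textbf{jump} of $v$.

\begin{claim}\label{claim:jump}
The jump of every step is zero.
\end{claim}

\begin{proof}
Fix the direction. By Claim \ref{claim:ends} and \ref{E1}, the jump depends only on $u_+-u_-$. Every element of $\Lambda$ occurs as this difference, so we get a function $\kappa:\Lambda\to\Z$. Considering steps with a long constant part in the middle, we see that $\kappa$ is a homomorphism.

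Let $\nu\geq1$ and $p^\nu\theta_\nu=\theta$. By Lemma \ref{lem:range} (3), $\theta_\nu$ has range less than $P_N-1$ for some $N>n$. Take $u\in\Lambda_{N,j}=p_j^{N-n}\Lambda$, and a step $v$ from $0$ to $u$ that is so slow that $A+v$ is $N$-admissible. We can apply both $\theta$ and $\theta_\nu$ to $\omega_{N,j}(A+v)$ and $\omega_{N,j}(A)$. By \ref{E1} and \ref{E2} these two configurations agree on both far half-spaces. So the jump of $\theta_\nu$, computed at level $N$, is an integer, and the jump of $\theta$ at level $N$ is divisible by $p^\nu$.

Consider the line in the direction $e_l$ through $(P_n/2,\dots,P_n/2)$. By \ref{E3}, on the $r$-neighborhood of this line $\omega_{N,j}(f)$ and $\omega_{n,j}(f)$ agree, for $f=A$ and for $f=A+v$. Hence the jump of $\theta$ at level $N$ is $\kappa(u)$. We conclude that $p_j^{N-n}\kappa(\Lambda)\subset p^\nu\Z$. Since $p\neq p_j$, this gives $\kappa(\Lambda)\subset p^\nu\Z$. This holds for all $\nu$, so $\kappa=0$.
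\end{proof}

We return to the proposition. Let $r_\Lambda$ be the diameter of a fundamental cube of $\Lambda$. We will choose $s\geq r_1$ large and $\delta<\delta_0$ small, independently of $A$. Suppose $\|Dv\|,\|D^2v\|\leq\delta$, and let $x_1=x_0+\ell e_l$ with $\ell\geq12s$. Take $u_i\in\Lambda$ with $|u_i-v(x_i)|\leq r_\Lambda$, and set
\[ \tilde v(x)=v(x)+\sum_{i=0,1}\chi(|x-x_i|/s)\,(u_i-v(x)). \]
Let $v'$ be a function of the $l$-th coordinate that passes from $u_0$ to $u_1$, by a rescaled copy of $\chi$, over the middle third of the segment $[x_0,x_1]$. We have $|u_1-u_0|\leq\delta\ell+2r_\Lambda$. So the first two derivatives of $\tilde v$ and of $v'$ are bounded by an absolute constant times $\delta+r_\Lambda/s$. We choose $s$ and $\delta$ so that this bound is less than $\delta_0$.

Then $\tilde v\in\mathcal V$, the map $v'$ is a step, and both equal $u_i$ on $B(x_i,2r_1)$. Claims \ref{claim:ends} and \ref{claim:jump} give $\Delta_{\tilde v}(x_0)=\Delta_{\tilde v}(x_1)$. On the segment, $\theta_{A+\tilde v}$ and $\theta_{A+v}$ agree except within distance $4s$ of the ends. By (\ref{eq:coarse}),
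\[ |\Delta_v(x_1)-\Delta_v(x_0)|\leq C_1, \]
where $C_1$ is independent of $A$, $v$, $x_0$ and $\ell$. After enlarging $C_1$ this also holds for $\ell<12s$, again by (\ref{eq:coarse}). Any two points are joined by seven segments parallel to the axes. Hence $\Theta_{A+v}-\Theta_A$ has oscillation at most $7C_1$.

This applies in particular to linear maps $v$. Since $K$ is compact and connected, each $A\in K$ can be reached from the identity by a bounded number of moves of size at most $\delta$ inside $K$. Therefore the oscillation of $\Theta_{A+v}-\Theta_{\id}$ is bounded independently of $A$ and $v$. Finally, by \ref{E1} the configuration $\omega_{n,j}(\id)$ is periodic under the lattice $\Gamma_n$ of (\ref{eq:gamma}). So $\Theta_{\id}$ is the sum of a linear form $\lambda$ and a periodic function.
\end{proof}

\section{The obstruction: proof of Theorem \ref{thm:divisible}}\label{sec:proof}

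In view of Proposition \ref{prop:easy}, it remains to prove the following.

\begin{proposition}\label{prop:main}
If $p\neq p_j$, then $Z_j$ is not smoothly $p$-divisible.
\end{proposition}

We write the points of $\R^d$ as $(x,y)\in\R^7\times\R^m$. A map from a subset of $\R^d$ to $\R^d$ has \textbf{bounded displacement} if its difference from the identity is bounded.

\subsection{Embeddings of shells}

For $t>0$ let $T_t=\{|x|\leq t\}\times\R^m$, so that $\partial T_t=\{|x|=t\}\times\R^m$. Let $0<t_0<t_1$, and let $E$ be a smooth embedding of the shell $W=\{t_0<|x|<t_1\}\times\R^m$ into $\R^d$ with bounded displacement. We say that $E$ is \textbf{fillable at $t\in(t_0,t_1)$} if it agrees near $\partial T_t$ with a diffeomorphism of $\R^d$ of bounded displacement. Adding a constant to $E$ does not affect this property.

\begin{lemma}\label{lem:radius}
If $E$ is fillable at one $t\in(t_0,t_1)$, then it is fillable at every $t'\in(t_0,t_1)$.
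\end{lemma}

\begin{proof}
Let $G$ be a diffeomorphism as in the definition. Take a radial diffeomorphism of $\R^7$, with compact support in $\{t_0<|x|<t_1\}$, that carries the radius $t'$ to the radius $t$. Let $S$ be its product with the identity of $\R^m$. The image under $E$ of the support of $S$ is closed in $\R^d$, because $E$ has bounded displacement. So $ES^{-1}E^{-1}$ extends by the identity to a diffeomorphism $S'$ of $\R^d$. Then $S'GS$ has bounded displacement and equals $E$ near $\partial T_{t'}$.
\end{proof}

From now on we simply say that $E$ is fillable. The next lemma is the only place where we need $\varphi$ to be exotic. It relies on the following result of Kirby and Siebenmann \cite[Essay I, Theorems 4.1 and 5.1]{KS}. Let $\Sigma_0$ and $\Sigma_1$ be smooth structures on a closed topological manifold of dimension at least five. If there is a diffeomorphism $\Sigma_0\times\R^m\to\Sigma_1\times\R^m$ that is topologically isotopic to the identity, then $\Sigma_0$ and $\Sigma_1$ are concordant, and hence diffeomorphic.

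\begin{lemma}\label{lem:exotic}
Let $G$ be a diffeomorphism of $\R^d$, and suppose that $E=G\circ(c\times\id)$ has bounded displacement on $T_{t_1}$. Then the restriction of $E$ to $W$ is not fillable.
\end{lemma}

\begin{proof}
Suppose a diffeomorphism $G'$ of bounded displacement agrees with $E$ near $\partial T_t$. The homeomorphism $E^{-1}G'$ of $\R^d$ is the identity near $\partial T_t$. So it preserves $T_t$, and it has bounded displacement there. Let $H$ be the homeomorphism of $S^7\times\R^m$ that equals $E^{-1}G'$ on $T_t$ and the identity elsewhere.

Let $\Sigma$ be the smooth structure on $S^7=\R^7\cup\{\infty\}$ that is standard away from the origin and has $c$ as a chart on $\R^7$. Then $\Sigma$ is the twisted sphere of $\varphi$. On $T_t$ we have $(c\times\id)\circ H=G^{-1}G'$. Hence $H$ is a diffeomorphism from $S^7\times\R^m$ to $\Sigma\times\R^m$.

Since $H$ has bounded displacement, the homeomorphisms $\tau H(\cdot/\tau)$, $0<\tau\leq1$, and their inverses converge uniformly to the identity as $\tau\to0$. They are all supported in $T_t$. So $H$ is isotopic to the identity, and $\Sigma$ is diffeomorphic to $S^7$. This contradicts the choice of $\varphi$.
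\end{proof}

\subsection{A local rule from a regular map}

Assume, for a contradiction, that $\theta:Z_j\to\T^d$ is regular and $p$-divisible, with $p\neq p_j$. The underlying space $X\times Y$ is the suspension of the $\Z^d$-subshift $\Omega\times(\Omega')^m$, in which each factor is read along its own coordinates. Ranges refer to this subshift.

\begin{claim}\label{claim:finite}
We can assume that $\theta$ has finite range and is $C^\infty$ along the orbits of $Z_j$.
\end{claim}

\begin{proof}
For a continuous map $\theta':Z_j\to\T^d$, let $t\mapsto\alpha'(z,t)$ be the lift of $\theta'(z+t)-\theta'(z)$ that vanishes at $t=0$. For a smooth bump function $\zeta\geq0$ of integral one, put
\[ (\zeta*\theta')(z)=\theta'(z)+\int\zeta(t)\alpha'(z,t)\,dt. \]
This map is homotopic to $\theta'$ and is smooth along the orbits, with derivative $-\int\alpha'(z,t)\,D\zeta(t)\,dt$. If $\zeta$ is supported close to $0$, then the derivative of $\zeta*\theta$ is uniformly close to that of $\theta$, so $\zeta*\theta$ is regular. Fix such a $\zeta$. By the formula for the derivative, $\zeta*\theta'$ is regular whenever $\theta'$ is uniformly close to $\theta$. Take such a $\theta'$ of finite range. Then $\zeta*\theta'$ has finite range by Lemma \ref{lem:decoding} (2), and it is $p$-divisible by Lemma \ref{lem:range} (2).
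\end{proof}

Let $r$ exceed both the range of $\theta$ and the radius in Lemma \ref{lem:decoding} for $j$ and $\nu=0$. Fix $n\geq j$ with $P_n\geq4(r+1)$.

Choose a periodic sequence that is $(r+1)$-legal for $\Omega'$. For example, take a long word $w$ of $\Omega'$ and a word $ww'w$ of $\Omega'$, and repeat $ww'$. Using this sequence in each of the last $m$ coordinates, we obtain from $\theta$ a continuous map
\[ \theta^\circ:X\times\R^m\to\T^d \]
that is periodic in $y\in\R^m$. For an $n$-admissible $f$ we apply $\theta^\circ$ to $\omega_{n,j}(f)$. We denote the result by $\theta_f:\R^d\to\T^d$, and a lift by $\Theta_f:\R^d\to\R^d$.

Since $X$ is connected, the homotopy class of $\theta^\circ(z,\cdot)$, as a map of tori, does not depend on $z\in X$. So there is a linear map $M'':\R^m\to\R^d$ such that
\begin{equation}\label{eq:ydirection}
\Theta_f(x,y)=\Theta_f(x,0)+M''y+O(1),
\end{equation}
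uniformly in $f$, $x$ and $y$. Moreover $\theta^\circ(\cdot,0)$ is the restriction of $\theta$ to $X\times\{y_0\}$ for some $y_0\in Y$. So each of its coordinates is $p$-divisible and has range $r$, and Proposition \ref{prop:linear} applies to it. Let $\delta$ be the smallest of the $d$ numbers given by that proposition. We call the maps $A+v$ with $A\in K$ and $\|Dv\|,\|D^2v\|\leq\delta$ \textbf{nearly linear}. Together with (\ref{eq:ydirection}), we get a $d\times d$ matrix $M$ such that $\Theta_f-M$ has uniformly bounded oscillation for all nearly linear $f$.

For an $n$-admissible $f$, let $h_f=h_j^F$, where $F$ is the tuple that defines $\omega_{n,j}(f)$. Set
\[ G_f=\Theta_f\circ(h_f^{-1}\times\id),\qquad\sigma_f=\theta_f\circ\bigl((h_f^{-1}\circ f)\times\id\bigr). \]
Thus $G_f\circ(f\times\id)$ is a lift of $\sigma_f:\R^d\to\T^d$.

\begin{claim}\label{claim:rule}
There are constants $C_2$ and $r_2$ with the following properties.
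\begin{enumerate}
\item $G_f$ is a bi-Lipschitz diffeomorphism of $\R^d$ for every $n$-admissible $f$.
\item If $f$ is nearly linear, then $G_f\circ(f\times\id)-M$ has oscillation at most $C_2$.
\item If two $n$-admissible maps $f,f'$ agree on $B(x,r_2)$, then $\sigma_f=\sigma_{f'}$ on $\{x\}\times\R^m$.
\item $M$ is invertible.
\end{enumerate}
\end{claim}

\begin{proof}
(1) By Proposition \ref{prop:minimal}, on each ball $B(x,P_n)$ the configuration $\omega_{n,j}(f)$ agrees with some $\omega\in\Omega$. By Lemma \ref{lem:decoding}, $h_f$ and $h_j^\omega$ differ by a constant near $x$. So $G_f$ is locally a lift of $t\mapsto\theta(z+t)$ for a point $z\in Z_j$. Since $Z_j$ is compact, the derivative of $G_f$ and its inverse are bounded. The fact at the end of Section \ref{sec:review} now gives (1).

(2) By \ref{E2} and Lemma \ref{lem:rounding}, $h_f^{-1}\circ f$ moves points by at most $(L+2)^2P_n$. So (2) follows from the bound on the oscillation of $\Theta_f-M$.

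(3) If $r_2$ is large, then by \ref{E2} the maps $h_f,h_{f'}$ and the configurations $\omega_{n,j}(f),\omega_{n,j}(f')$ agree on the ball of radius $(L+2)^2P_n+r+1$ around $x$. Hence $h_f^{-1}(f(x))=h_{f'}^{-1}(f'(x))$, and $\theta_f=\theta_{f'}$ over this point.

(4) For $f=\id$, the linear map $M$ is at bounded distance from a bi-Lipschitz map.
\end{proof}

\subsection{Applying the rule to immersions}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $g_0,\dots,g_J$ be the immersions of Lemma \ref{lem:chain}. We take a large number $\ell$ and then a much larger number $\rho$, and set $g_k^\rho(x)=\rho\,g_k(x/\rho)$. On $\{\rho\leq|x|\leq11\rho\}$ we have $Dg_k^\rho\in K$ and $\|D^2g_k^\rho\|=O(1/\rho)$. Note that $g_0^\rho=c$ and $g_J^\rho=\id$.

Suppose $2\rho\leq|x|\leq10\rho$. By Lemma \ref{lem:cutoff}, $g_k^\rho$ agrees on $B(x,\ell+r_2)$ with a nearly linear map $f$. We define $\sigma_k=\sigma_f$ on $B(x,\ell)\times\R^m$. By Claim \ref{claim:rule} (3) these definitions are consistent. They give a smooth local diffeomorphism $\sigma_k$ from
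\[ W'=\{2\rho-\ell<|x|<10\rho+\ell\}\times\R^m \]
to $\T^d$. The set $W'$ is simply connected. Let $E_k:W'\to\R^d$ be a lift of $\sigma_k$ followed by $M^{-1}$.

By Claim \ref{claim:rule} (2), $E_k-\id$ has oscillation at most $\|M^{-1}\|C_2$ on each $B(x,\ell)\times\R^m$. Any two points of $W'$ are connected by a chain of $O(\rho/\ell)$ such sets. The constant $C_2$ does not depend on $\ell$ or $\rho$. So if $\ell$ was chosen large enough, then after adding a constant to $E_k$ we have
\begin{equation}\label{eq:small}
|E_k-\id|<\rho/10\quad\text{on }W'.
\end{equation}

It follows that $E_k$ is injective on $W=\{3\rho<|x|<9\rho\}\times\R^m$. Indeed, let $q\in W$. The closure of $B(q,\rho)$ lies in $W'$, and by (\ref{eq:small}) this ball contains every preimage of $E_k(q)$. The straight homotopy from $E_k$ to the identity avoids $E_k(q)$ on the boundary of the ball. So the degree of $E_k$ on the ball over $E_k(q)$ is one. The Jacobian of $E_k$ has constant sign, so there is exactly one preimage. Thus each $E_k$ restricts to an embedding of $W$ with bounded displacement.

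By Lemma \ref{lem:chain} and Claim \ref{claim:rule} (3), the maps $\sigma_k$ and $\sigma_{k+1}$ agree near $\partial T_{4\rho}$ or near $\partial T_{8\rho}$. There $E_k$ and $E_{k+1}$ differ by a constant. By Lemma \ref{lem:radius}, $E_k$ is fillable if and only if $E_{k+1}$ is.

Up to a constant, $E_J$ is the restriction of $M^{-1}G_{\id}$. By Claim \ref{claim:rule} (1) and (2), this is a diffeomorphism of $\R^d$ with bounded displacement. So $E_J$ is fillable, and therefore $E_0$ is fillable.

On the other hand, the cone $c$ is itself $n$-admissible. By Claim \ref{claim:rule} (3), $E_0$ is, up to a constant, the restriction of $M^{-1}G_c\circ(c\times\id)$. Here $M^{-1}G_c$ is a diffeomorphism of $\R^d$, and by (\ref{eq:ydirection}) the composition has bounded displacement on $T_{9\rho}$. By Lemma \ref{lem:exotic}, $E_0$ is not fillable. This contradiction proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:divisible}.
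\end{proof}

\end{document}
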